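\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathbf e}
\newcommand{\sm}{\setminus}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{lemma*}{Lemma}
\newenvironment{cpf}
{\begin{trivlist}\item[] {\em Proof of claim.}}
{\hspace*{\stretch{1}} $\diamond$ \end{trivlist}}

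\title{Optimal additive guarantees for matchings\\ with color requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph whose edges have $h$ colors, we look for a largest matching with a
prescribed number of edges in each of the first $h-1$ colors. For $h=3$, Aprile
and Di Summa (2026) gave a deterministic polynomial-time algorithm that meets one
requirement exactly, misses the other by at most one, and returns at least
$\floor{\alpha^*}-3$ edges, where $\alpha^*$ is the value of the linear
relaxation. We improve this to $\ceil{\alpha^*}-2$ and extend the result to every
fixed $h$: one requirement is met exactly, each of the others is missed by at most
one, and the size is at least $\ceil{\alpha^*}-h+1$. This is tight for every $h$.
Moreover, gaining one more edge, even with respect to the integer optimum, would
derandomize the exact matching problem. The main ingredient is an integral
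criterion for the nonvanishing of a product of two-forms, which we prove by a
residue argument. We also prove the conjecture of Aprile and Di Summa on matchings
in cycles with $h\ge3$ colors.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{red-blue} (or \emph{exact}) \emph{matching problem} of Papadimitriou
and Yannakakis \cite{PY}, one has to decide whether a graph with red and blue
edges has a perfect matching with a given number of red edges. A randomized
polynomial-time algorithm has been known since the work of Mulmuley, Vazirani, and
Vazirani \cite{MVV}. Recently, deterministic algorithms have been announced that
run in polynomial time on bipartite graphs \cite{Du} and in subexponential time on
general graphs \cite{Goel}, but the general problem is not known to be in
$\mathcal P$.

This paper determines how closely linear programming approximates the version of
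the problem with several colors. Graphs are loopless and may have parallel edges.
A graph $G=(V,E)$ is \emph{$h$-colored} if $E$ is partitioned into (possibly
empty) classes $E_1,\dots,E_h$. The problem is the following:
\begin{quote}
Given an $h$-colored graph and integers $k_1,\dots,k_{h-1}\ge0$, find a largest
matching among those that have exactly $k_i$ edges of color $i$ for every $i<h$.
\end{quote}
Let $P_M(G)$ be the convex hull of the incidence vectors $\chi^M$ of the matchings
$M$ of $G$, and write $x(F)=\sum_{e\in F}x_e$. The natural relaxation is the
linear program (LP)
\begin{equation}\label{eq:LP}
\alpha^*=\max\{x(E):x\in P_M(G),\ x(E_i)=k_i\text{ for }i=1,\dots,h-1\}.
\end{equation}
For $h=2$, the method of Yuster \cite{Yuster} finds a matching that meets the
requirement and has size at least $\ceil{\alpha^*}-1$ (see \cite{ADS} for this
formulation). The case $h=3$ is the \emph{red-blue-yellow matching problem} of
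Aprile and Di Summa, who proved the following by studying crossings of plane
curves.

\begin{thm}[Aprile and Di Summa \cite{ADS}]\label{thm:ADS}
For $h=3$, if \eqref{eq:LP} is feasible, one can find in deterministic polynomial
time a matching of size at least $\floor{\alpha^*}-3$ that has exactly $k_1$ edges
of color $1$, and $k_2$ or $k_2-1$ edges of color $2$.
\end{thm}

They asked whether the bound on the size can be improved, and whether a similar
theorem holds for more colors. Our main result answers both questions.

\begin{thm}\label{thm:main}
Let $h\ge2$. If \eqref{eq:LP} is feasible, then $G$ has a matching $M$ with
\[|M|\ge\ceil{\alpha^*}-h+1\]
that has exactly $k_1$ edges of color $1$, and $k_i$ or $k_i-1$ edges of color $i$
for $1<i<h$. For fixed $h$, such a matching can be found in deterministic
polynomial time.
\end{thm}

For $h=2$ this is Yuster's bound, and for $h=3$ it replaces $\floor{\alpha^*}-3$
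by $\ceil{\alpha^*}-2$. For every $h$, both the bound on the size and the
guarantee on the colors are tight (Remark \ref{rem:tight}). Furthermore, an
algorithm with the same guarantee on the colors that comes within $h-2$ of the
\emph{integer} optimum would put the red-blue matching problem in $\mathcal P$
(Proposition \ref{prop:hard}). We do not settle that question.

Theorem \ref{thm:main} is a special case of a rounding result that is symmetric in
the colors. For $F\subseteq E$, let $p_F=(|F\cap E_1|,\dots,|F\cap E_h|)$.

\begin{thm}\label{thm:round}
Let $G$ be an $h$-colored graph, and let $x\in P_M(G)$ and $r\in\Z_{\ge0}^h$
satisfy
\begin{equation}\label{eq:cond}
\sum_{i=1}^h\max\{0,\ r_i+1-x(E_i)\}<2.
\end{equation}
Then $G$ has a matching $M$ with $p_M=r$. For fixed $h$ and rational $x$, such a
matching can be found in deterministic polynomial time.
\end{thm}

In particular, for every $x\in P_M(G)$ there is a matching with at least
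$\floor{x(E_i)}-1$ edges of each color $i$, however many colors there are.

The difficult part is the existence of $M$. The proofs in \cite{ADS,GRSZ} write
$x$ as a convex combination of few matchings and merge them two at a time, losing
some edges at each step. We treat all matchings of $G$ at once. As in the
algebraic approach to matching \cite{Lovasz}, color $i$ is encoded by a two-form
$\omega_i$, in such a way that $\omega_1^{r_1}\wedge\dots\wedge\omega_h^{r_h}\ne0$
implies the existence of $M$. We then apply the lemma below. In its statement, the
exterior algebra $\Lambda=\Lambda(\C^n)$ has the Euclidean norm given by its
standard basis, $t^r=t_1^{r_1}\cdots t_h^{r_h}$, and $\mu$ is the Lebesgue measure.

\begin{lemma}[Nonvanishing Lemma]\label{lem:key}
Let $\omega_1,\dots,\omega_h\in\Lambda^2(\C^n)$ and $r\in\Z^h_{\ge0}$, and define
$\Phi(t)=\exp(t_1\omega_1+\dots+t_h\omega_h)\in\Lambda$ for $t\in\C^h$. If
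\begin{equation}\label{eq:int}
\int_{\C^h}\frac{|t^r|^2}{(1+\|t\|^2)^2\,\|\Phi(t)\|^2}\,d\mu(t)<\infty,
\end{equation}
then $\omega_1^{r_1}\wedge\dots\wedge\omega_h^{r_h}\neq0$.
\end{lemma}

When the two-forms have random coefficients, condition \eqref{eq:cond} makes the
integral converge. The idea of deriving an algebraic conclusion from square
integrability is inspired by the division theorems of Skoda \cite{Skoda} and
Berndtsson \cite{Berndtsson}, and the passage from a polytope to an integral is
modeled on Howald's description of monomial multiplier ideals \cite{Howald}. We do
not use these results in the proof. The algorithm itself involves no algebra: it
solves one LP, and then runs a dynamic program on the support of a basic solution,
which turns out to have bounded treewidth.

We now compare Theorems \ref{thm:main} and \ref{thm:round} with the other results
that we know of.
\begin{itemize}
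\item For general graphs, the multi-budgeted matching algorithm of Grandoni, Ravi,
Singh, and Zenklusen \cite{GRSZ} gives a total error of order $h^2$ (see
\cite{ADS}). Hogan, Scott, and Tsarev \cite{HST} obtain an error of the same order
for color-balanced perfect matchings of complete and complete bipartite graphs.
\item For bipartite graphs, Balasubramanian, Kalyanasundaram, and Velauthapillai
\cite{BKV} round a fractional matching with a loss of $O(\log|E|)$ in each color.
They also report \cite[Section 1.2]{BKV} two recent manuscripts that, for $k$
budgets, achieve an additive loss of $7k/3$ for bipartite matching and $6k+3$ for
matroid intersection. These results allow weights, and the algorithm of \cite{BKV}
is polynomial also in $h$. Our results are unweighted, but they hold in all graphs
and give the optimal loss.
\item If $r=(1,\dots,1)$, condition \eqref{eq:cond} implies that any $j\ge1$ color
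classes together contain a matching of size greater than $2(j-1)$, and the
existence of $M$ follows from the theorem of Aharoni and Haxell \cite{AH}. For a
single path or cycle and $x\equiv1/2$, a loss of at most one in each color is known
from work on fair representation \cite{AABCKLZ,AM}.
\end{itemize}

\paragraph{Outline} Section \ref{sec:cycle} deals with a single cycle, where one
more edge can be saved, as conjectured in \cite{ADS}; it is independent of the
rest. In Section \ref{sec:main} we derive Theorems \ref{thm:main} and
\ref{thm:round} from the Nonvanishing Lemma and show that they are tight. The lemma
is proved in Section \ref{sec:key}. Section \ref{sec:final} contains two further
consequences and some open questions.

\section{Cycles}\label{sec:cycle}

The following statement was conjectured in \cite[Section 5]{ADS}, and proved there
for $h=3$. It fails for $h=2$, as shown by a cycle whose two colors alternate.

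\begin{thm}\label{thm:cycle}
Let $G$ be an $h$-colored cycle with edges $0,\dots,2\ell-1$, where $h\ge3$, and
let $M_0,M_1$ be the matchings of its even and odd edges. For every integer point
$k$ on the segment between $p_{M_0}$ and $p_{M_1}$, there is a matching $M$ with
$p_M\le k$ and $|M|\ge\ell-h+2$. In particular, $\|p_M-k\|_1\le h-2$.
\end{thm}

We need the theorem of Stromquist and Woodall \cite{SW} for signed measures. That
their argument applies to signed measures was observed in \cite{HST}. We repeat it
because the exact number of arcs matters here. The whole circle counts as one arc.

\begin{lemma}\label{lem:SW}
Let $d\ge2$, let $v$ be an integrable function from a circle $C$ to $\R^d$, and
let $\lambda\in[0,1]$. There is a union $K$ of at most $d-1$ arcs of $C$ such that
$\int_Kv=\lambda\int_Cv$.
\end{lemma}

\begin{proof}
Let $A$ be the set of the values $\lambda$ for which $K$ exists. Then $1\in A$, the
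set $A$ is closed by compactness, and taking complements shows that $\lambda\in A$
implies $1-\lambda\in A$. Given a set $K$ for $\lambda$, concatenate its arcs into
an interval. By the Hobby--Rice theorem \cite{HR}, this interval can be cut at no
more than $d$ points, and the pieces divided into two groups on which $v$ has the
same integral. The two groups consist of at most $2d-1$ arcs of $C$ altogether, so
one of them has at most $d-1$ arcs. Hence $\lambda/2\in A$. Thus $A$ contains all
dyadic rationals in $[0,1]$, and $A=[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Write $k=p_{M_0}+\lambda(p_{M_1}-p_{M_0})$ and $v_j=p_{\{2j+1\}}-p_{\{2j\}}$, with
$j$ taken modulo $\ell$. Let $v$ be the function on $\R/\ell\Z$ that equals $v_j$ on
$[j,j+1)$. Its values have coordinate sum zero, so Lemma \ref{lem:SW} applies with
$d=h-1$ and gives a union $K$ of at most $h-2$ arcs. If $y_j$ is the length of
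$K\cap[j,j+1)$, then $\sum_jy_jv_j=k-p_{M_0}$.

The matrix with columns $v_j$ is the incidence matrix of a digraph, so it is
totally unimodular. Hence there is $y'\in\{0,1\}^\ell$ such that
$\sum_jy'_jv_j=k-p_{M_0}$ and $y'_j=y_j$ whenever $y_j$ is integer. The set $F$ of
the $\ell$ edges $2j+y'_j$ satisfies $p_F=k$, and its pairs of adjacent edges
correspond to the indices $j$ with $y'_j=1$ and $y'_{j+1}=0$. In each interval
$(j,j+1)$ we can choose a point that lies in $K$ if and only if $y'_j=1$. If
$y'_j=1$ and $y'_{j+1}=0$, an arc of $K$ ends between the two chosen points, so
there are at most $h-2$ such indices. Deleting one edge from each adjacent pair
gives $M$.
\end{proof}

\section{Main result and proof}\label{sec:main}

\subsection{Existence of the matching}

We start with an elementary estimate.

\begin{lemma}\label{lem:moment}
For every $0<s<2$ there is a constant $C_s$ with the following property. Let
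$c_1,\dots,c_m$ be independent and uniformly distributed in the unit disc of $\C$,
and let $f$ be a multilinear polynomial with a coefficient $a\neq0$. Then
$\EE\,|f(c_1,\dots,c_m)|^{-s}\le C_s^m|a|^{-s}$.
\end{lemma}

\begin{proof}
Let $c$ be uniform in the unit disc. For every $z\in\C$,
\[\EE\,|z+c|^{-s}\le B_s:=1+\frac1\pi\int_{|\zeta|\le1}|\zeta|^{-s}d\mu(\zeta)<\infty.\]
We claim that, with $C_s=2^sB_s$, all $z_0,z_1\in\C$ satisfy
\begin{equation}\label{eq:onevar}
\EE\,|z_0+cz_1|^{-s}\le C_s\min\{|z_0|^{-s},|z_1|^{-s}\}.
\end{equation}
Indeed, if $|z_0|\ge2|z_1|$, then $|z_0+cz_1|\ge|z_0|/2$. Otherwise the left-hand
side is at most $B_s|z_1|^{-s}$, and $|z_1|>|z_0|/2$.

Now write $f=f_0+c_mf_1$, where $f_0,f_1$ do not involve $c_m$. By
\eqref{eq:onevar}, $\EE|f|^{-s}\le C_s\EE|f_j|^{-s}$ for $j=0,1$. One of $f_0,f_1$
has the coefficient $a$, and we conclude by induction on $m$.
\end{proof}

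\begin{proof}[Proof of Theorem \ref{thm:round}: existence]
Let $V=\{1,\dots,n\}$, and let $\xi_1,\dots,\xi_n$ be the standard basis of $\C^n$.
For an edge $e$ with endpoints $a<b$, put $\xi_e=\xi_a\wedge\xi_b$. Choose
coefficients $c_e$ independently and uniformly in the unit disc, and define
$\omega_i=\sum_{e\in E_i}c_e\xi_e$. The elements $\xi_e$ commute, and a product of
them is nonzero exactly when the edges are pairwise disjoint. Therefore
\begin{equation}\label{eq:Phi}
\Phi(t)=\sum_{M\text{ matching}}t^{p_M}\prod_{e\in M}c_e\xi_e .
\end{equation}
The coefficient of $t^r$ in $\Phi(t)$ is also equal to
$\prod_i\omega_i^{r_i}/r_i!$. By Lemma \ref{lem:key}, it thus suffices to show that
the integral in \eqref{eq:int} has finite expectation.

Let $\sigma<2$ be the left-hand side of \eqref{eq:cond}, and choose $s\in(0,2)$
such that
\[\kappa:=4-2\sigma-(2-s)\,x(E)>0.\]
Fix $t$ with nonzero coordinates, and define $y_i=\log|t_i|$,
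$y_i^+=\max\{y_i,0\}$ and $y_i^-=\max\{-y_i,0\}$. Since $x\in P_M(G)$, some
matching $M$ satisfies $y^+\cdot p_M\ge\sum_iy_i^+x(E_i)$. After deleting from $M$
the edges of the colors with $y_i<0$, we have
$|t^{p_M}|\ge\exp\big(\sum_iy^+_ix(E_i)\big)$.

Let $f$ be the coordinate of $\Phi(t)$ indexed by the set of nodes covered by $M$.
By \eqref{eq:Phi}, $f$ is a multilinear polynomial in the variables $c_e$, in which
the monomial $\prod_{e\in M}c_e$ has coefficient $\pm t^{p_M}$. The scalar part of
$\Phi(t)$ is $1$, so $\|\Phi(t)\|\ge1$ and
$\|\Phi(t)\|^{-2}\le\|\Phi(t)\|^{-s}\le|f|^{-s}$. Lemma \ref{lem:moment} gives
\[\EE\,\|\Phi(t)\|^{-2}\le C_s^{|E|}\exp\Big(-s\sum_iy_i^+x(E_i)\Big).\]
Moreover, $(1+\|t\|^2)^2\ge\exp(4\|y^+\|_\infty)$. By Tonelli's theorem and polar
coordinates, the expectation of \eqref{eq:int} is at most
$(2\pi)^hC_s^{|E|}\int_{\R^h}e^{g(y)}dy$, where
\begin{align*}
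g(y)&=2\sum_i(r_i+1)y_i-s\sum_iy_i^+x(E_i)-4\|y^+\|_\infty\\
&\le-2\sum_iy_i^-+2\sum_iy_i^+\big(r_i+1-x(E_i)\big)
+\big((2-s)\,x(E)-4\big)\|y^+\|_\infty\\
&\le-2\|y^-\|_1-\kappa\|y^+\|_\infty.
\end{align*}
Hence the expectation is finite.
\end{proof}

\subsection{Finding the matching}

For $S\subseteq V$, let $E[S]$ and $\delta(S)$ be the sets of edges with two
endpoints and with exactly one endpoint in $S$, respectively. By Edmonds' theorem
\cite{Edmonds}, $P_M(G)$ is described by $x\ge0$, $x(\delta(v))\le1$ for $v\in V$,
and $x(E[S])\le(|S|-1)/2$ for $|S|$ odd.

\begin{lemma}\label{lem:tw}
If $x$ lies in the relative interior of a $d$-dimensional face of $P_M(G)$, then
the graph $(V,\{e:x_e>0\})$ has treewidth less than $(d+1)(d+4)$.
\end{lemma}

\begin{proof}
We delete the edges with $x_e=0$. Call a node or an odd set \emph{tight} if $x$
satisfies its inequality with equality. Let $\cF$ be a maximal laminar family of
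tight odd sets; it contains all singletons. Let $L$ be the span of the vectors
$\chi^{\delta(v)}$, for $v$ a tight node, and $\chi^{E[S]}$, for $S\in\cF$. We
begin with a standard uncrossing argument.

\begin{claim}\label{cl:uncross}
$\chi^{E[S]}\in L$ for every tight odd set $S$.
\end{claim}

\begin{cpf}
Say that two sets cross if they intersect and neither contains the other. Take a
counterexample $S$ that crosses as few members of $\cF$ as possible. By the
maximality of $\cF$, it crosses some $T\in\cF$. According to whether $|S\cap T|$ is
odd or even, consider the first or the second of the inequalities
\begin{align*}
\chi^{E[S]}+\chi^{E[T]}&\le\chi^{E[S\cap T]}+\chi^{E[S\cup T]},\\
\chi^{E[S]}+\chi^{E[T]}&\le\chi^{E[S\sm T]}+\chi^{E[T\sm S]}
+\sum_{v\in S\cap T}\chi^{\delta(v)}.
\end{align*}
The scalar product with $x$ equals $(|S|+|T|-2)/2$ on the left, and is at most this
value on the right. So all sets and nodes on the right are tight and, as $x>0$, the
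inequality is an equation. By laminarity, a member of $\cF$ that crosses one of the
sets on the right also crosses $S$, while $T$ crosses none of them. Hence these
sets are not counterexamples, and $\chi^{E[S]}\in L$, a contradiction.
\end{cpf}

Write $x$ as a convex combination, with positive coefficients, of a family
$\mathcal M$ of at most $d+1$ matchings. For $S\in\cF$, each of them has
$(|S|-1)/2$ edges in $E[S]$, and thus at most one edge in $\delta(S)$. Therefore the
set $\partial S$ of the nodes of $S$ incident with $\delta(S)$ has size at most
$d+1$. We also put $\partial V=\emptyset$.

Let $U\in\cF\cup\{V\}$ with $|U|>1$. Its \emph{children}, i.e., the maximal members
of $\cF$ properly contained in $U$, partition $U$. Let $G_U$ be obtained from
$G[U]$ by shrinking each child to a node and deleting the loops.

\begin{claim}\label{cl:torso}
$G_U$ has a tree decomposition with bags of size at most $d+3$.
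\end{claim}

\begin{cpf}
For a child $T$, let $\delta_U(T)$ be the set of edges of $G_U$ incident with $T$.
For $e\in\delta_U(T)$, choose a matching of $\mathcal M$ that contains $e$, and let
$N(e,T)$ be its intersection with $E[T]$. It covers all nodes of $T$ except the
endpoint of $e$. For $z$ in the kernel of the node-edge incidence matrix of $G_U$,
extended by zero to $E$, define
\[\hat z=z+\sum_{T\text{ child of }U}\ \sum_{e\in\delta_U(T)}z_e\,\chi^{N(e,T)}.\]
If $v$ lies in a child $T$, then $\hat z(\delta(v))=z(\delta_U(T))=0$. Since $\hat
z$ is supported on $E[U]$, it follows that $\hat z(\delta(v))=0$ for all $v\in V$,
and that $\hat z(E[S])=0$ if $S\supseteq U$ or $S\cap U=\emptyset$. Any other
$S\in\cF$ is contained in a child $T$, and then
$\hat z(E[S])=z(\delta_U(T))(|S|-1)/2=0$. So $\hat z$ is orthogonal to $L$, and by
Claim \ref{cl:uncross} we have $x\pm\epsilon\hat z\in P_M(G)$ for small
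$\epsilon>0$. As $z\mapsto\hat z$ is linear and injective, the kernel has dimension
at most $d$.

Thus, in each component of $G_U$, the number of edges exceeds the number of nodes
by at most $d$, and at most $d+1$ edges lie outside a spanning tree. Take a
decomposition of this tree with bags of size at most two, and add one endpoint of
each remaining edge to all bags.
\end{cpf}

We show by induction that, for $U\in\cF\cup\{V\}$, the graph $G[U]$ has a tree
decomposition with bags of size at most $(d+1)(d+4)$, one of which contains
$\partial U$. This is clear if $|U|=1$. Otherwise, in each bag given by Claim
\ref{cl:torso}, replace every child $T$ by $\partial T$, and add $\partial U$. For
every child $T$, join one of the bags that contained $T$ to a bag containing
$\partial T$ in the decomposition of $G[T]$. Since
$\partial U\cap T\subseteq\partial T$, the result is a tree decomposition of
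$G[U]$ as required. The case $U=V$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}: the algorithm]
Compute a vertex $x'$ of the polytope
\[\{y\in P_M(G):y(E_i)=x(E_i)\text{ for }i=1,\dots,h\}.\]
This takes polynomial time, because one can separate over $P_M(G)$ \cite{PR}. The
point $x'$ lies in the relative interior of a face of $P_M(G)$ of dimension at most
$h$. By Lemma \ref{lem:tw}, its support $G'$ has treewidth $O(h^2)$. By the
existence part, applied to $G'$ and $x'$, the graph $G'$ has a matching $M$ with
$p_M=r$.

We compute a tree decomposition of $G'$ of width $O(h^2)$ \cite{Bodlaender}, root
it, and assign each edge to a bag that contains its endpoints. For each bag $B$ we
list the pairs $(A,p)$ for which the edges assigned to the subtree of $B$ contain a
matching $N$ with $p_N=p$ that covers exactly the nodes $A$ of $B$, and we store one
such $N$. Each list has at most $2^{O(h^2)}(|V|+1)^h$ entries and is obtained from
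the lists of the children of $B$, which are merged one at a time. The list of the
root contains the desired matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x$ be an optimal solution of \eqref{eq:LP} and let $k_h=x(E_h)$. Discard the
colors $i\ge2$ with $k_i=0$, together with their edges. Put $r_1=k_1$, and
$r_i=\ceil{k_i}-1$ for the remaining colors $i\ge2$. In \eqref{eq:cond}, color $1$
contributes $1$, color $h$ (if present) contributes $\ceil{k_h}-k_h<1$, and the
other colors contribute $0$. Theorem \ref{thm:round} gives a matching with the
required colors, whose size is at least
$k_1+\dots+k_{h-1}+\ceil{k_h}-(h-1)=\ceil{\alpha^*}-h+1$.
\end{proof}

If $x$ is a basic solution of \eqref{eq:LP}, one can take $x'=x$ above, so a single
LP is solved.

\subsection{Tightness}

\begin{remark}\label{rem:tight}\em
Let $C_{ij}$ be a cycle of length six whose colors alternate between $i$ and $j$.

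(a) Take the disjoint union of the cycles $C_{ih}$ for $i<h$, and let $k_i=2$ for
all $i<h$. (A similar example with three colors appears in \cite{ADS}.) Then
$\alpha^*=3(h-1)$. A matching with one or two edges of color $i$ has at most two
edges in $C_{ih}$. Hence every matching with $k_i$ or $k_i-1$ edges of each color
$i<h$ has size at most $\alpha^*-h+1$.

(b) Take the disjoint union of the cycles $C_{1i}$ for $1<i<h$, with $k_1=h-2$ and
$k_i=2$ for $1<i<h$. The LP is feasible. A matching as in Theorem \ref{thm:main}
has an edge of color $i$ in $C_{1i}$, and thus at most one edge of color $1$ there.
So it has exactly one edge of color $1$ in each cycle, and it misses \emph{all} of
the requirements $k_2,\dots,k_{h-1}$.

(c) The inequality in \eqref{eq:cond} must be strict: consider a cycle of length
four with two alternating colors, $x\equiv1/2$, and $r=(1,1)$.
\end{remark}

\begin{prop}\label{prop:hard}
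Fix $h\ge2$. Suppose that there is a deterministic polynomial-time algorithm with
the following guarantee: whenever the requirements can be met exactly, and $\alpha$
is the largest size of a matching that meets them, it returns a matching of size at
least $\alpha-h+2$ with $k_i$ or $k_i-1$ edges of each color $i<h$. Then the
red-blue matching problem is in $\mathcal P$.
\end{prop}

\begin{proof}
Consider a red-blue instance that asks for $k$ red edges. Replace each red edge by
a path colored red, blue, red. This induces a bijection between the perfect
matchings that doubles the number of red edges. Take $h-1$ disjoint copies of the
new graph. In the $i$-th copy, rename red as $i$ and blue as $h$, and let $k_i=2k$.

If the answer to the instance is positive, then $\alpha$ is the size of a perfect
matching, so the output is perfect on at least one copy, say the $i$-th. Its number
of edges of color $i$ is then even, and thus equal to $2k$. If the answer is
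negative, no copy has a perfect matching with $2k$ edges of its own color. Hence it
suffices to run the algorithm within its time bound and inspect the output.
\end{proof}

\section{Residues and the Nonvanishing Lemma}\label{sec:key}

We prove Lemma \ref{lem:key} by contradiction. If the product vanishes and the
integral is finite, we extend the cohomology class of
$dt_1\wedge\dots\wedge dt_h/(t_1\cdots t_h)$ from $\C^h\sm\{0\}$ to $X\sm\{0\}$,
where $X$ is a compactification of $\C^h$. This is impossible, since the residue at
the origin is nonzero and there is no other pole to compensate for it. All sheaves
are analytic, and we refer to \cite{GH} for the standard facts on sheaf cohomology
that we use.

We first need some linear algebra. Let $W=\C^n$, and for $u\in W^*$ let $\iota_u$ be
the contraction with $u$ on $\Lambda$. An element $\gamma=(u,v)$ of $W^*\oplus W$
acts on $\Lambda$ by $\gamma\cdot\phi=\iota_u\phi+v\wedge\phi$, and the square of
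this operator is the scalar $Q(\gamma)=u(v)$. An $n$-dimensional subspace
$\Gamma\subseteq W^*\oplus W$ is \emph{Lagrangian} if $Q$ vanishes on it. For such a
subspace, let $K^j(\Gamma)$ be the space of homogeneous polynomial maps
$f:\Gamma\to\Lambda$ of degree $j$, and define
\[D:K^j(\Gamma)\to K^{j+1}(\Gamma),\qquad(Df)(\gamma)=\gamma\cdot f(\gamma).\]

\begin{lemma}\label{lem:koszul}
For every Lagrangian subspace $\Gamma$, the sequence
\[\Lambda=K^0(\Gamma)\xrightarrow{D}K^1(\Gamma)\xrightarrow{D}K^2(\Gamma)
\xrightarrow{D}\cdots\]
is exact at $K^j(\Gamma)$ for all $j\ge1$, and the kernel of the first map has
dimension one.
\end{lemma}

\begin{proof}
For $\Gamma=W^*$ this is the Koszul complex of the variables of the ring
$\C[u_1,\dots,u_n]$, whose only homology is spanned by the constant $1\in\Lambda$.
In general, by Witt's theorem, an isometry $g$ of $Q$ maps $W^*$ onto $\Gamma$. The
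action above identifies the Clifford algebra of $Q$ with
$\operatorname{End}(\Lambda)$ \cite{Chevalley}, so the automorphism of this algebra
induced by $g$ is inner. That is, there is an invertible linear map $T$ such that
$(g\gamma)\cdot T\phi=T(\gamma\cdot\phi)$ for all $\gamma$ and $\phi$. Then
$f\mapsto T\circ f\circ g^{-1}$ is an isomorphism between the sequences for $W^*$
and for $\Gamma$.
\end{proof}

\begin{lemma*}[\ref{lem:key}, restated]
Let $\omega_1,\dots,\omega_h\in\Lambda^2(\C^n)$, $r\in\Z_{\ge0}^h$, and
$\Phi(t)=\exp(\sum_it_i\omega_i)$. If the integral in \eqref{eq:int} is finite, then
$\omega_1^{r_1}\wedge\dots\wedge\omega_h^{r_h}\ne0$.
\end{lemma*}

\begin{proof}
Write $\Phi(t)=\sum_a\Phi_at^a$, where $\Phi_a=\prod_i\omega_i^{a_i}/a_i!$ for
$a\in\Z^h_{\ge0}$ and $\Phi_a=0$ for all other $a\in\Z^h$. Assume by contradiction
that $\Phi_r=0$.

Let $\eta_j=\eta_j(u)=\iota_u\omega_j\in W$, a linear function of $u\in W^*$. If
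$\e_j$ denotes the $j$-th unit vector, we have
\begin{equation}\label{eq:contract}
\iota_u\eta_j=0,\qquad\iota_u\Phi_a=\sum_{j=1}^h\eta_j\wedge\Phi_{a-\e_j}.
\end{equation}
By the first equation, the subspace
\[\Gamma_t=\Big\{\Big(u,-\sum_jt_j\eta_j(u)\Big):u\in W^*\Big\}\]
is Lagrangian for every $t\in\C^h$. If we parametrize $\Gamma_t$ by $u$, then
\begin{equation}\label{eq:D}
Df=\iota_uf-\sum_jt_j\,\eta_j\wedge f,
\end{equation}
and the second equation in \eqref{eq:contract} gives $D\Phi(t)=0$.

\medskip\noindent\emph{The compactification.}
The map $t\mapsto\Gamma_t$ is a rational map from $\PP^h$ to a Grassmannian, and it
is regular on $\C^h$. By Hironaka's resolution of indeterminacies \cite{Hironaka},
there are a smooth projective variety $X$ and a birational morphism
$\rho:X\to\PP^h$, which is an isomorphism over $\C^h$, such that this map extends to
a morphism on $X$. We regard $\C^h$ as a dense open subset of $X$. We obtain a
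subbundle $\Gamma$ of the trivial bundle with fiber $W^*\oplus W$, and all its fibers
are Lagrangian by continuity.

Let $H$ be the pullback to $X$ of the hyperplane at infinity. For $i=1,\dots,h$, let
$U_i\subseteq X$ be the preimage of the affine chart of $\PP^h$ on which the
homogeneous coordinate corresponding to $t_i$ is nonzero. The sets $U_i$ cover
$X^*:=X\sm\{0\}$. On $U_i$, the functions $1/t_i$ and $t_j/t_i$ are holomorphic, and
$1/t_i$ is an equation of the divisor $H$.

The spaces $K^j$ of the fibers of $\Gamma$ form vector bundles
$\cK^j=\operatorname{Sym}^j\Gamma^*\otimes\Lambda$ on $X$. By Lemma
\ref{lem:koszul}, the maps $D$ have constant rank and give an exact sequence
\begin{equation}\label{eq:res}
0\to\cL\to\cK^0\xrightarrow{D}\cK^1\xrightarrow{D}\cK^2\to\cdots,
\end{equation}
where $\cL$ is a line subbundle of the trivial bundle $\cK^0$ with fiber $\Lambda$.
Over $\C^h$, it is spanned by $\Phi(t)$. As usual, $\cL(-2H)$ and $\cK^j(-2H)$ denote
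the sheaves of sections that are locally divisible by the square of an equation of
$H$. The sequence \eqref{eq:res} remains exact for these sheaves. Note also that a
homogeneous polynomial map $W^*\to\Lambda$ of degree $j$, composed with the
projection $\Gamma\to W^*$, defines a holomorphic section of $\cK^j$ on all of $X$.

\medskip\noindent\emph{A cocycle.}
For $I\subseteq[h]=\{1,\dots,h\}$ and $a\in\Z^h$, define the finite sum
\[\Psi_I^a=\prod_{i\in I}t_i^{-1}\sum_{b}\Phi_{a-b}\,t^{-b},\]
where $b$ ranges over the vectors in $\Z_{\ge0}^h$ with support contained in $I$. Let
$\beta_I$ be the wedge product of the $\eta_j$ with $j\notin I$, in increasing order,
and put
\[z_I=(-1)^{\sum_{i\in I}i}\ \beta_I\wedge\Psi_I^r.\]
This is homogeneous of degree $h-|I|$ in $u$. Since $\Psi^r_\emptyset=\Phi_r$, we
have $z_\emptyset=0$.

\begin{claim}\label{cl:cocycle}
Let $I=\{j_0<\dots<j_p\}$ be nonempty. Then $z_I$ is a section of
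$\cK^{h-1-p}(-2H)$ over $U_{j_0}\cap\dots\cap U_{j_p}$, and
\[Dz_I=\sum_{m=0}^p(-1)^mz_{I\sm\{j_m\}}.\]
\end{claim}

\begin{cpf}
As $\Phi_r=0$, the term of $\Psi_I^r$ with $b=0$ vanishes. Every other term of $z_I$
is a global section $\pm\beta_I\wedge\Phi_{r-b}$ of $\cK^{h-1-p}$, multiplied by a
monomial of degree at least two in the functions $1/t_i$, $i\in I$. This proves the
first assertion.

It suffices to check the equation on the dense subset where $t\in\C^h$, so we can
use \eqref{eq:D}. By \eqref{eq:contract},
\[D\Psi_I^r=\sum_{j=1}^h\eta_j\wedge\big(\Psi_I^{r-\e_j}-t_j\Psi_I^r\big).\]
For $j\in I$, separating the terms with $b_j=0$ from those with $b_j\ge1$ gives
$t_j\Psi_I^r=\Psi^r_{I\sm\{j\}}+\Psi_I^{r-\e_j}$. For $j\notin I$, we have
$\beta_I\wedge\eta_j=0$. Finally, $D$ anticommutes with multiplication by each
$\eta_j$, because $\iota_u\eta_j=0$. Therefore
\[D(\beta_I\wedge\Psi_I^r)=(-1)^{h-|I|}\beta_I\wedge D\Psi_I^r
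=-\sum_{j\in I}\eta_j\wedge\beta_I\wedge\Psi^r_{I\sm\{j\}}.\]
Exactly $j_m-1-m$ indices outside $I$ are smaller than $j_m$, so
$\eta_{j_m}\wedge\beta_I=(-1)^{j_m-1-m}\beta_{I\sm\{j_m\}}$. Multiplying by
$(-1)^{\sum_{i\in I}i}$ gives the equation.
\end{cpf}

Let $\epsilon:\Lambda\to\C$ be the projection onto the scalar part. It induces a map
of sheaves $\epsilon:\cL(-2H)\to\cO_X$.

\begin{claim}\label{cl:class}
There is a class $\zeta\in H^{h-1}(X^*,\cL(-2H))$ such that
$\epsilon(\zeta)\in H^{h-1}(X^*,\cO_X)$ is represented by the \v Cech cocycle
$t^{-r}/(t_1\cdots t_h)$ on $U_1\cap\dots\cap U_h$.
\end{claim}

\begin{cpf}
Let $\check\delta$ be the \v Cech differential of the cover $(U_i)$, and for
$0\le p\le h-1$ let $z^p=(z_I)_{|I|=p+1}$. By Claim \ref{cl:cocycle}, $z^p$ is a
$p$-cochain with values in $\cK^{h-1-p}(-2H)$, and we have $Dz^0=0$ and
$Dz^p=\check\delta z^{p-1}$ for $p\ge1$. Also, $\check\delta z^{h-1}=0$, because the
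cover has only $h$ members. So, with suitable signs, $\sum_p\pm z^p$ is a cocycle of
degree $h-1$ in the total \v Cech complex of $\cK^\bullet(-2H)$. It defines a class
$\zeta$ in the hypercohomology group $\mathbb H^{h-1}(X^*,\cK^\bullet(-2H))$, which
equals $H^{h-1}(X^*,\cL(-2H))$ by \eqref{eq:res}.

The map $\epsilon$ extends to a map of complexes $\cK^\bullet(-2H)\to\cO_X$, with
$\cO_X$ placed in degree zero: take the scalar part on $\cK^0$, and zero on $\cK^j$
for $j\ge1$. Hence $\epsilon(\zeta)$ is represented by $\pm\epsilon(z_{[h]})$. Only
the term with $b=r$ contributes to the scalar part of $z_{[h]}=\pm\Psi_{[h]}^r$, and
it gives $\pm t^{-r}/(t_1\cdots t_h)$. We replace $\zeta$ by $-\zeta$ if necessary.
\end{cpf}

\medskip\noindent\emph{The residue.}
Let $\theta=t^r\,dt_1\wedge\dots\wedge dt_h$, and let $\Omega^h_X$ be the sheaf of
holomorphic $h$-forms. The hypothesis \eqref{eq:int} enters in the next claim.

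\begin{claim}\label{cl:extend}
The formula $\phi\mapsto\epsilon(\phi)\,\theta$ defines a map of sheaves
$\cL(-2H)\to\Omega_X^h$ on $X$.
\end{claim}

\begin{cpf}
Let $\phi$ be a section of $\cL(-2H)$ near a point of $X\sm\C^h$, and suppose that
this point lies in $U_i$. Then $t_i^2\phi$ and $(1+\|t\|^2)/|t_i|^2$ are bounded near
the point, so that $\|\phi(t)\|\le C/(1+\|t\|^2)$ there for some constant $C$. On
$\C^h$ we have $\phi=\epsilon(\phi)\Phi$, because $\epsilon(\Phi)=1$. Thus
\[|\epsilon(\phi)\,t^r|^2\le\frac{C^2\,|t^r|^2}{(1+\|t\|^2)^2\,\|\Phi(t)\|^2}.\]
By \eqref{eq:int}, the $h$-form $\epsilon(\phi)\theta$ is square integrable near the
point. This property of an $h$-form does not depend on the coordinates. In local
coordinates on $X$, the coefficient of the form is therefore a square integrable
function that is holomorphic outside a hypersurface. By the $L^2$ version of
Riemann's extension theorem, it extends holomorphically across the hypersurface.
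\end{cpf}

Applying this map to $\zeta$, we obtain a class in $H^{h-1}(X^*,\Omega_X^h)$. By
Dolbeault's theorem, it is represented by a smooth $\bar\partial$-closed form $\tau$
of type $(h,h-1)$ on $X^*$. We have $\partial\tau=0$ for reasons of type, so
$d\tau=0$. The unit sphere $S\subseteq\C^h$ bounds the complement in $X$ of the open
unit ball, which is a compact subset of $X^*$. Stokes' theorem gives $\int_S\tau=0$.

On the other hand, by Claim \ref{cl:class}, the restriction of $\tau$ to
$\C^h\sm\{0\}$ is a Dolbeault representative of the \v Cech cocycle
\[\frac{dt_1\wedge\dots\wedge dt_h}{t_1\cdots t_h}.\]
The integral over $S$ of any such representative is, up to a nonzero normalizing
constant, the residue of this form at the origin, which equals $1$
\cite[Chapter 5, Section 1]{GH}. Hence $\int_S\tau\ne0$, a contradiction.
\end{proof}

\section{Open questions and possible extensions}\label{sec:final}

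The existence part of Theorem \ref{thm:round} puts no restriction on $h$, and it
also applies to extremal questions. For instance, Arman, R\"odl, and Sales
\cite{ARS} asked how many edges can be selected from each of $h$ disjoint perfect
matchings so as to form a matching. For $h=3$ and matchings of size $\ell$, Anastos,
Fabian, M\"uyesser, and Szab\'o \cite{AFMS} showed that any numbers with sum at most
$\ell-2$ can be prescribed. Their theorem extends to every $h$.

\begin{cor}
Let $M_1,\dots,M_h$ be edge-disjoint matchings of size $\ell$ in a graph, and let
$r\in\Z^h_{\ge0}$ satisfy $\sum_ir_i\le\ell-h+1$. Then there is a matching with
exactly $r_i$ edges of $M_i$ for every $i$.
\end{cor}

\begin{proof}
By increasing $r$, we may assume that $\sum_i(r_i+1)=\ell+1$. Apply Theorem
\ref{thm:round} with $E_i=M_i$ and $x=\sum_i\frac{r_i+1}{\ell+1}\chi^{M_i}$. The
left-hand side of \eqref{eq:cond} equals $1$.
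\end{proof}

The existence proof also extends to linear matroid parity. Suppose that each element
$e$ is a pair of vectors $a_e,b_e\in\C^n$, and call a set of elements a matching if
all its vectors are linearly independent. Then \eqref{eq:Phi} holds with
$\xi_e=a_e\wedge b_e$. It suffices to take for $f$ a coordinate in which
$\prod_{e\in M}\xi_e$ is nonzero, which changes the estimates only by a factor
independent of $t$. In particular, the existence part of Theorem \ref{thm:round}
holds for the common independent sets of two matroids that are representable over
$\C$. We do not know whether it holds for two arbitrary matroids.

Two more questions remain. First, the exponent of our running time grows with $h$.
Can the matching of Theorem \ref{thm:round} be found in time polynomial in both $h$
and the size of the graph? Even in bipartite graphs, the best loss per color that we
know to be achievable in this regime is the logarithmic one of \cite{BKV}. Second,
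Theorem \ref{thm:round} is a purely combinatorial statement, and it would be
interesting to have a proof that avoids complex geometry.

\end{document}
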